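# Pólya's criterion on Riemannian manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\varphi$ be a compactly supported radial function that reproduces a Sobolev space on $\mathbb R^d$. We prove that, at all small scales, $\varphi$ of the geodesic distance is strictly positive definite on every closed Riemannian $d$-manifold and reproduces the Sobolev space of the same order. The same holds on every manifold of bounded geometry. Hence Pólya's criterion holds on all these manifolds with the Euclidean exponent $(d+1)/2$, which is sharp on each of them. On compact two-point homogeneous spaces we show that the support in Pólya's criterion may reach the diameter. For this we prove the conjecture of Beatson, zu Castell and Xu, and Xu's extension of it to Jacobi polynomials, for all real parameters.

## 1. Introduction

Throughout, $M$ is a smooth, connected, complete Riemannian manifold without boundary, of dimension $d\ge2$, with distance $\rho$ and Laplacian $\Delta\ge0$. It has *bounded geometry* if its injectivity radius is positive and the curvature tensor and all its covariant derivatives are bounded. All closed manifolds and all homogeneous Riemannian manifolds have bounded geometry.

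A continuous function $g$ is *positive definite on $M$* if the matrix $[g(\rho(x_i,x_j))]$ is positive semidefinite for every finite set of distinct points. It is *strictly* positive definite if these matrices are also nonsingular.

For $\delta>0$, let $\mathcal P_\delta$ be the class of functions
$$g(r)=\int_{(0,\infty)}(t-r)_+^\delta\,d\sigma(t),\qquad \sigma\ge0,\quad \sigma\neq0,\quad g(0)<\infty .$$
For integer $\delta$, these are the nonzero continuous functions that vanish at infinity and for which $(-1)^{\delta-1}g^{(\delta-1)}$ is convex on $(0,\infty)$ [Wi]. The Pólya–Askey criterion says that every $g\in\mathcal P_{(d+1)/2}$ is positive definite on $\mathbb R^d$ [As, FI, Gas].

### Known results

On spheres and projective spaces the question concerns the signs of
$$b_n^{\alpha,\beta}(g)=\int_0^\pi g(\theta)\,P_n^{(\alpha-\frac12,\beta-\frac12)}(\cos\theta)\,\sin^{2\alpha}\tfrac\theta2\,\cos^{2\beta}\tfrac\theta2\,d\theta .$$

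* Beatson, zu Castell and Xu [BCX] proved a Pólya criterion on $\mathbb S^d$ for $d\le7$, with exponent $\lceil (d+1)/2\rceil$. They conjectured that, for real $\alpha=\beta>0$, one has $b_n^{\alpha,\beta}((t-\cdot)_+^\delta)>0$ for all $n$ and all $0<t\le\pi$ exactly when $\delta\ge\alpha+1$.
* Xu [Xu] proved this positivity for integer $\alpha,\beta$ and conjectured it for nonintegral $\alpha,\beta>0$. He obtained the exponent $\lceil (d+1)/2\rceil$ on spheres and projective spaces.
* Lu [Lu] obtained the exponent $(d+1)/2$ on $\mathbb S^d$ and $\mathbb{RP}^d$, for all $d\ge2$ and $t\le\pi$.
* For odd $d$, every positive definite function on $\mathbb R^d$ supported in $[0,\pi]$ is positive definite on $\mathbb S^d$ [Gn2, NM, FG]. In every even dimension this fails, however small the support bound [Ge, HZ].

On general manifolds, the best known result is negative: the geodesic Gaussian is positive definite at all scales only on Euclidean space [FLH]. On the positive side, the part of $e^{-\rho/t}$ near the diagonal is an elliptic pseudodifferential operator with parameter [GGL]. That calculus does not cover $(t-\rho)_+^{(d+1)/2}$, whose singularity at $\rho=t$ contributes to the same order as the diagonal. I know of no earlier Pólya criterion on general manifolds.

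### New results

**Theorem A.** Let $M$ have bounded geometry. Let $\varphi\in C[0,\infty)$ be real and vanish on $[1,\infty)$, and put $m(|\xi|)=\int_{\mathbb R^d}\varphi(|z|)e^{-iz\cdot\xi}dz$. Suppose that for some $s>d/2$ and $c_1,c_2>0$,
$$c_1(1+\lambda^2)^{-s}\le m(\lambda)\le c_2(1+\lambda^2)^{-s}\qquad(\lambda\ge0).\tag{1}$$
Let $T_t[\varphi]$ be the operator on $L^2(M)$ with kernel $t^{-d}\varphi(\rho(x,y)/t)$. Then there are $t_0,C>0$ such that for $0<t\le t_0$,
$$(1-Ct^2)\,m(t\sqrt\Delta)\le T_t[\varphi]\le(1+Ct^2)\,m(t\sqrt\Delta).\tag{2}$$
For these $t$, the function $\varphi(\cdot/t)$ is strictly positive definite on $M$, and its reproducing kernel Hilbert space is $H^s(M)$ with an equivalent norm.

The Askey and generalized Wendland functions are
$$\varphi_{\delta,0}(r)=(1-r)_+^\delta,\qquad \varphi_{\delta,\kappa}(r)=\int_r^\infty v(v^2-r^2)^{\kappa-1}(1-v)_+^\delta\,dv\quad(\kappa>0).$$

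**Corollary B.** Let $M$ have bounded geometry.

1. There is $r_M>0$ such that every $g\in\mathcal P_{(d+1)/2}$ supported in $[0,r_M]$ is strictly positive definite on $M$.
2. If $\kappa\ge0$ and $\delta\ge\frac{d+1}2+\kappa$, then for all small $t$ the function $\varphi_{\delta,\kappa}(\cdot/t)$ is strictly positive definite on $M$ and reproduces $H^{(d+1)/2+\kappa}(M)$.
3. If $0<\delta<\frac{d+1}2+\kappa$, then for all small $t$ it is not positive definite on $M$. In particular, the exponent in part 1 is sharp on every $M$.

The next theorem needs no smallness assumption. For $\alpha>0$ put
$$H_t(r)=\int_r^\infty(t^2-v^2)_+^\alpha\,dv .$$
When $\alpha=(d-1)/2$ this is *Euclid's hat*, a multiple of the self-convolution of a ball of diameter $t$ in $\mathbb R^d$.

**Theorem C.** Let $\alpha>0$ and $\beta\ge0$ be real.

1. For all $n\ge0$, $0<t\le\pi$ and $\delta\ge\alpha+1$,
$$b_n^{\alpha,\beta}(H_t)>0\qquad\text{and}\qquad b_n^{\alpha,\beta}\big((t-\cdot)_+^\delta\big)>0 .$$
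If $\beta\ge\alpha$, both inequalities hold for all $t>0$.
2. If $0<\delta<\alpha+1$, then $b_n^{\alpha,\beta}((t-\cdot)_+^\delta)<0$ for some $n$ and some $t<\pi$.

This proves the conjectures of [BCX] and [Xu] in full.

**Corollary D.** Let $g\in\mathcal P_{(d+1)/2}$ or, more generally, let $g$ be a nonzero positive mixture of Euclid's hats with $g(0)<\infty$. Then $g$ is strictly positive definite on $\mathbb S^d$, with no condition on its support. If $\operatorname{supp}g\subset[0,\operatorname{diam}M]$, the same holds on every compact two-point homogeneous space $M$ of dimension $d$.

For the complex, quaternionic and Cayley projective spaces, this replaces Xu's exponent $(d+2)/2$ by the sharp one.

## 2. Proof of Theorem A

The Hadamard parametrix expands $m(t\sqrt\Delta)$ in radial kernels multiplied by smooth functions. We invert this expansion in a norm for which multiplication of kernels by smooth functions is bounded.

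### Standard facts

Under bounded geometry, for a small $r_0>0$, normal charts of radius $r_0$ are uniformly bounded in $C^\infty$. Balls of radius $t\le r_0$ have volume comparable to $t^d$, and all covariant derivatives of $\rho^2$ are bounded on $\{\rho<r_0\}$. Also $\|\nabla^if\|_{L^2}\le C_i\|(1+\Delta)^{i/2}f\|_{L^2}$. See [Tr, Ch. 7].

Let $e_k(\tau,\cdot)$ be the radial distribution on $\mathbb R^d$ whose Fourier transform is $\big(-\frac1{2\lambda}\partial_\lambda\big)^k\cos\tau\lambda$, where $\lambda=|\xi|$.

**Hadamard parametrix** ([Hö, §§17.4–17.5], [So, Ch. 2–3]). There are functions $u_k$ on $\{\rho<r_0\}$, bounded together with all their derivatives and with $u_0=1+O(\rho^2)$, that have the following property. For each $L$ there is $N$ such that
$$\cos(\tau\sqrt\Delta)(x,y)=\sum_{k=0}^Nu_k(x,y)\,e_k(\tau,\exp_y^{-1}x)+\mathcal R(\tau,x,y),\qquad|\tau|<r_0 .\tag{3}$$
Here $\mathcal R$ vanishes for $\rho>|\tau|$ and has bounded continuous derivatives up to order $L$.

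This is usually stated for closed manifolds. By finite propagation speed it is a local statement. Its constants come from transport equations and energy estimates in a normal chart, so they are uniform under bounded geometry.

### Two operator estimates

Let $0<t\le\min(1,r_0/10)$. All constants below are independent of $t$. Fix an integer $\ell$ with $2\ell\ge s$, and put
$$\|f\|_\sigma=\|(1+t^2\Delta)^{\sigma/2}f\|_{L^2},\qquad \|T\|_*=\sup_{f,g\in C_c^\infty\setminus\{0\}}\frac{|\langle Tf,g\rangle|}{\|f\|_{-s}\|g\|_{-s}} .$$
The elliptic estimate above gives
$$\|f\|_{2\ell}\asymp\sum_{i\le2\ell}t^i\|\nabla^if\|_{L^2}.\tag{4}$$
We identify operators with their kernels and write $a\circ T$ for the kernel $a(x,y)T(x,y)$.

**Lemma 1.** If $S\in C^{4\ell}(M\times M)$ is supported in $\{\rho\le t\}$ and $t^i|\nabla^iS|\le Bt^{-d}$ for $i\le4\ell$, then $\|S\|_*\le CB$.

*Proof.* The kernel of $(1+t^2\Delta)^\ell S(1+t^2\Delta)^\ell$ is bounded by $CBt^{-d}$ and supported in $\{\rho\le t\}$. By Schur's test, this operator has norm at most $CB$ on $L^2$. Finally, $\|f\|_{-2\ell}\le\|f\|_{-s}$. ∎

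**Lemma 2.** Let $T$ be a bounded kernel supported in $\{\rho\le t\}$. Let $a$ be smooth, with $t^i|\nabla^ia|\le B$ on $\{\rho\le8t\}$ for $i\le L:=4\ell+2d+1$. Then $\|a\circ T\|_*\le CB\|T\|_*$.

*Proof.* Take a maximal $t$-separated set $\{x_j\}$. The balls $B(x_j,4t)$ have bounded overlap. Choose a partition of unity $\eta_j$ with supports in $B(x_j,2t)$. Choose real cutoffs $\chi_j$ equal to $1$ on $B(x_j,3t)$ and supported in $B(x_j,4t)$. We may assume that the $i$-th derivatives of all these functions are $O(t^{-i})$.

Put $z=t^{-1}\exp_{x_j}^{-1}x$ and $z'=t^{-1}\exp_{x_j}^{-1}y$. In these coordinates $\eta_j(x)\chi_j(y)a(x,y)$ is supported in $|z|,|z'|\le4$ and has $C^L$ norm at most $CB$. Expand it in a Fourier series on $[-2\pi,2\pi]^{2d}$, multiply by $\chi_j(x)\chi_j(y)$, and sum over $j$. With $\chi_{j,n}=\chi_je^{in\cdot z/2}$, we get on $\{\rho\le t\}$
$$a(x,y)=\sum_{n,n'\in\mathbb Z^d}\sum_jc_{j,n,n'}\,\chi_{j,n}(x)\chi_{j,n'}(y),\qquad |c_{j,n,n'}|\le CB(1+|n|+|n'|)^{-L}.$$

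Consider the map $(f_j)\mapsto\sum_j\overline{\chi_{j,n}}f_j$ from $\ell^2(H^\sigma)$ to $H^\sigma$, with the norms $\|\cdot\|_\sigma$. By (4), the Leibniz rule and bounded overlap, its norm is at most $C(1+|n|)^{2\ell}$ for $\sigma=0$ and $\sigma=2\ell$. Interpolation gives the same bound for $\sigma=s$. Taking adjoints,
$$\Big(\sum_j\|\chi_{j,n}f\|_{-s}^2\Big)^{1/2}\le C(1+|n|)^{2\ell}\|f\|_{-s}.$$
By the Cauchy–Schwarz inequality in $j$,
$$\begin{aligned}|\langle(a\circ T)f,g\rangle|&\le\|T\|_*\sum_{n,n'}\sum_j|c_{j,n,n'}|\,\|\chi_{j,n'}f\|_{-s}\|\chi_{j,-n}g\|_{-s}\\&\le CB\|T\|_*\|f\|_{-s}\|g\|_{-s}\sum_{n,n'}(1+|n|+|n'|)^{4\ell-L}.\end{aligned}$$
The last sum converges. ∎

### Inverting the expansion

Let $\mathcal F$ be the class of continuous functions $\psi$ that vanish on $[1,\infty)$ and whose radial Fourier transform satisfies $|m_\psi(\lambda)|\le C(1+\lambda^2)^{-s}$. Define
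$$\mathcal M\psi(r)=\tfrac12\int_r^\infty v\psi(v)\,dv .$$
Since $\nabla[\mathcal M\psi(|z|)]=-\frac z2\psi(|z|)$, we have $m_{\mathcal M\psi}(\lambda)=-m_\psi'(\lambda)/(2\lambda)$.

The operator $\mathcal M$ maps $\mathcal F$ into itself. Indeed, $\psi(|z|)$ is unchanged on multiplication by a suitable smooth cutoff. Its Fourier transform therefore equals its own convolution with a Schwartz function, which gives $|m_\psi'(\lambda)|\le C(1+\lambda^2)^{-s}$. Near $0$, the quotient $m_\psi'(\lambda)/\lambda$ is bounded because $m_\psi$ is smooth and even.

For $\psi\in\mathcal F$ we have $m_\psi(\lambda)=\int_{-1}^1h(\tau)\cos(\tau\lambda)\,d\tau$, where $h(\tau)$ is the integral of $\psi(|z|)$ over the hyperplane $z_1=\tau$. Comparing Fourier transforms gives
$$\int h(\tau)e_k(t\tau,z)\,d\tau=t^{2k-d}(\mathcal M^k\psi)(|z|/t).$$
Integrating (3) at time $t\tau$ against $h(\tau)$, we obtain
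$$m_\psi(t\sqrt\Delta)=u_0\circ T_t[\psi]+\sum_{k=1}^Nt^{2k}\,u_k\circ T_t[\mathcal M^k\psi]+\mathcal R_t .\tag{5}$$
For large $N$, the kernel $\mathcal R_t$ is uniformly bounded in $C^{4\ell}$, and it is supported in $\{\rho\le t\}$. By Lemma 1, $\|\mathcal R_t\|_*\le Ct^d\le Ct^2$. By the spectral theorem, $\|m_\psi(t\sqrt\Delta)\|_*\le C$.

We claim that
$$\sup_t\|T_t[\mathcal M^j\varphi]\|_*<\infty\qquad\text{for every }j\ge0.\tag{6}$$
The operator $\mathcal M$ is integration in the variable $r^2$. So for $j\ge4\ell$, the function $\mathcal M^j\varphi$ is a $C^{4\ell}$ function of $r^2$. Since $t^i|\nabla^i(\rho^2/t^2)|\le C_i$ on $\{\rho\le t\}$, Lemma 1 gives (6) for these $j$.

Now suppose (6) holds for all indices greater than $j$. Apply (5) to $\psi=\mathcal M^j\varphi$. Lemma 2 bounds each term of the sum, so $\|u_0\circ T_t[\psi]\|_*\le C$. We may take $r_0$ so small that $u_0\ge\frac12$. Lemma 2 with $a=1/u_0$ then gives (6) for $j$. The claim follows by descending induction.

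Finally, (5) with $\psi=\varphi$ gives
$$T_t[\varphi]-m(t\sqrt\Delta)=(1-u_0)\circ T_t[\varphi]-\sum_{k=1}^Nt^{2k}\,u_k\circ T_t[\mathcal M^k\varphi]-\mathcal R_t .$$
The function $1-u_0$ vanishes to second order on the diagonal, so Lemma 2 applies to it with $B=Ct^2$. Hence
$$\|T_t[\varphi]-m(t\sqrt\Delta)\|_*\le Ct^2 .$$
The lower bound in (1) gives $c_1\|f\|_{-s}^2\le\langle m(t\sqrt\Delta)f,f\rangle$, and (2) follows.

Choose $t_0$ with $Ct_0^2\le\frac12$. Then $\langle T_t[\varphi]f,f\rangle\asymp\|f\|_{-s}^2$. Let $\nu=\sum a_i\delta_{x_i}\ne0$ be a finitely supported real measure. Since $s>d/2$, the space $H^s$ embeds locally in a Hölder space. So $\nu\in H^{-s}$, and mollifications of $\nu$ converge to it in $H^{-s}$. As the kernel is continuous,
$$\sum_{i,j}a_ia_j\,\varphi(\rho(x_i,x_j)/t)\asymp t^d\|\nu\|_{-s}^2>0 .$$
This is strict positive definiteness. The reproducing kernel Hilbert space is the dual of the completion of such measures in this quadratic form. They are dense in $H^{-s}$, so that dual is $H^s$. ∎

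## 3. Pick functions and positive mixtures

A *Pick function on an interval $I$* is a real function on $I$ that extends holomorphically across $I$ to the upper and lower half-planes, with nonnegative imaginary part in the upper one. The Nevanlinna representation [Do] gives, for $I=(0,\infty)$ and $I=(-1,1)$ respectively,
$$\frac{h(X)-h(x)}{X-x}=b+\int_{[0,\infty)}\frac{d\omega(q)}{(X+q)(x+q)},\qquad \frac{h(X)-h(x)}{X-x}=\int_{[-1,1]}\frac{d\omega(q)}{(1-qX)(1-qx)},\tag{7}$$
where $b\ge0$ and $\omega\ge0$.

**Lemma 3.** Let $\alpha>0$.

(a) If $S$ is positive and nonconstant on $(0,\infty)$ and $-S$ is a Pick function there, then $S^\alpha$ is completely monotone.

(b) Let $h$ be a non-affine Pick function on $(0,\infty)$, and let $T>0$. There is a continuous $\gamma>0$ on $(0,T)$ such that
$$(h(T)-h(x))_+^\alpha=h'(T)^\alpha(T-x)_+^\alpha+\int_0^T(X-x)_+^\alpha\,\gamma(X)\,dX\qquad(x>0).$$

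(c) Let $h$ be a nonconstant Pick function on $(-1,1)$, and let $0<X<1$. There is a continuous $\gamma>0$ on $[0,X]$ such that
$$(X-x)_+^\alpha\,(h(X)-h(x))=\int_0^X(Y-x)_+^\alpha\,\gamma(Y)\,dY\qquad(0\le x<1).$$

*Proof.* (a) The function $F=-\log S$ is a Pick function on $(0,\infty)$, so $F'$ is completely monotone by (7). Apply the Leibniz rule and induction to $(S^\alpha)'=-\alpha F'S^\alpha$.

(b) By (7), part (a) applies to $S(x)=(h(T)-h(x))/(T-x)$. By Bernstein's theorem, $S(x)^\alpha=\sum_jc_j(T-x)^j$ for $0<x\le T$, with every $c_j>0$. Multiply by $(T-x)^\alpha$ and use, for $j\ge1$,
$$\mathrm B(\alpha+1,j)\,(T-x)^{\alpha+j}=\int_x^T(X-x)^\alpha(T-X)^{j-1}dX .$$

(c) Differentiating $\big((Y-x)/(1-qY)\big)^{\alpha+1}$ in $Y$ shows that, for $x\le X$,
$$\frac{(X-x)^{\alpha+1}}{(1-qX)(1-qx)}=(\alpha+1)\int_x^X(Y-x)^\alpha\frac{(1-qX)^\alpha}{(1-qY)^{\alpha+2}}\,dY .$$
Integrate against the nonzero measure $\omega$ in (7). ∎

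The next lemma expresses truncated powers through Euclid's hats. The use of such mixtures follows Gneiting [Gn1], and the reduction to squares follows Gasper [Gas].

**Lemma 4.** Let $\alpha>0$, $\delta\ge\alpha+1$ and $t>0$. Then $(t-r)_+^\delta=\int H_\tau(r)\,d\sigma(\tau)$ for a positive measure $\sigma$ on $(0,t]$. This measure satisfies $\int\tau^{2\alpha}d\sigma<\infty$ and dominates a positive multiple of Lebesgue measure on $[t/2,3t/4]$.

*Proof.* We first obtain
$$\delta(t-r)_+^{\delta-1}=\int(\tau^2-r^2)_+^\alpha\,d\sigma(\tau).$$
For $\delta=\alpha+1$ this is Lemma 3(b) with $h(x)=\sqrt x$, $x=r^2$ and $T=t^2$. For $\delta>\alpha+1$, integrate the representations of $(t'-r)_+^\alpha$ against $(t-t')^{\delta-\alpha-2}dt'$ over $(0,t)$. The lower bound on $\sigma$ comes from $\gamma$ in the first case and from the atoms at $t'$ in the second. Letting $r\to0$ gives the moment bound, and integrating in $r$ gives the lemma. ∎

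## 4. Proof of Corollary B

The Euclidean facts we need are known (see [FI, BFFP]). We include a short proof. Put
$$m_{\alpha,\delta}(\lambda)=\int_0^1(1-r)^\delta(\lambda r)^{\frac12-\alpha}J_{\alpha-\frac12}(\lambda r)\,r^{2\alpha}dr .$$

**Lemma 5.** Let $\alpha>0$. If $\delta\ge\alpha+1$, then $m_{\alpha,\delta}(\lambda)\asymp(1+\lambda^2)^{-\alpha-1}$. If $0<\delta<\alpha+1$, then $m_{\alpha,\delta}$ takes negative values.

*Proof.* Put $\nu=\alpha+\frac12$. If $(1-r)_+^\delta$ is replaced by $H_\tau(r)$, integration by parts turns the integral into
$$\lambda^{-\nu}\int_0^\tau(\tau^2-r^2)^\alpha r^\nu J_\nu(\lambda r)\,dr=c_\alpha(\tau/\lambda)^{2\nu}J_\nu(\lambda\tau/2)^2,\qquad c_\alpha>0 .$$
The equality is Gegenbauer's product formula [Wa, §11.41]. So for $\delta\ge\alpha+1$, Lemma 4 gives
$$m_{\alpha,\delta}(\lambda)=c_\alpha\lambda^{-2\alpha-1}\int\tau^{2\alpha+1}J_\nu(\lambda\tau/2)^2\,d\sigma(\tau)>0 .$$
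The upper bound for $\lambda\ge1$ follows from $J_\nu(u)^2\le C/u$. The lower bound follows from $\int_{1/2}^{3/4}J_\nu(\lambda\tau/2)^2d\tau\ge c/\lambda$. On $[0,1]$ the function $m_{\alpha,\delta}$ is positive and continuous.

For any $\delta>0$, the function
$$G(u)=u^{\delta+2\alpha+1}m_{\alpha,\delta}(u)=\int_0^u(u-v)^\delta v^{\alpha+\frac12}J_{\alpha-\frac12}(v)\,dv$$
has Laplace transform $\widetilde G(z)=c\,z^{-\delta}(1+z^2)^{-\alpha-1}$ on $\operatorname{Re}z>0$. If $G\ge0$, then $|\widetilde G(\varepsilon+i)|\le\widetilde G(\varepsilon)$. Letting $\varepsilon\to0$ forces $\delta\ge\alpha+1$. ∎

By Sonine's integral, the Fourier transform of $\varphi_{\delta,\kappa}(|z|)$ on $\mathbb R^d$ is a positive multiple of $m_{\alpha,\delta}$ with $\alpha=\frac{d-1}2+\kappa>0$. Part 2 now follows from Lemma 5 and Theorem A.

For part 1, let $r_M$ be the number $t_0$ belonging to $\varphi_{(d+1)/2,\,0}$. The measure representing $g$ is carried by $(0,r_M]$. So $g$ is a nonzero positive mixture of strictly positive definite functions.

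For part 3, Lemma 5 and Bochner's theorem give points $z_i\in\mathbb R^d$ and reals $a_i$ with $\sum a_ia_j\varphi_{\delta,\kappa}(|z_i-z_j|)<0$. Fix $o\in M$. Since $\rho(\exp_otz_i,\exp_otz_j)/t\to|z_i-z_j|$, the corresponding sum on $M$ is negative for all small $t$. ∎

## 5. Proof of Theorem C and Corollary D

By the Mehler–Heine formula [Sz, Thm. 8.1.1], suitable positive multiples of $b_n^{\alpha,\beta}((u/n-\cdot)_+^\delta)$ converge to $m_{\alpha,\delta}(u)$ as $n\to\infty$. So part 2 follows from Lemma 5.

By Lemma 4, it suffices to prove part 1 for $H_t$. The case $n=0$ is trivial.

### Reductions

The polynomial $(1+\xi)P_n^{(a,b+1)}(\xi)$ is a positive combination of $P_n^{(a,b)}(\xi)$ and $P_{n+1}^{(a,b)}(\xi)$ [Sz, (4.5.4)]. As observed in [Xu], positivity of all the coefficients therefore passes from $(\alpha,\beta)$ to $(\alpha,\beta+1)$. Two cases remain:

* **Case I:** $\alpha\le\beta<\alpha+1$ and $t>0$.
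* **Case II:** $0\le\beta<\min(1,\alpha)$ and $0<t\le\pi$.

Fix $n\ge1$, and let $R$ be $P_{n-1}^{(\alpha+1/2,\,\beta+1/2)}$ normalized by $R(1)=1$. In this section,
$$s=\sin\tfrac\theta2,\qquad c=\cos\tfrac\theta2,\qquad x=\tan^2\tfrac\theta4=\frac{1-c}{1+c},\qquad p=\tan^2\tfrac\theta2=p(x):=\frac{4x}{(1-x)^2}.$$
For a bounded function $\psi$ of any of these variables, put
$$\mathcal L[\psi]=\int_0^\pi\psi\,s^{2\alpha+1}c^{2\beta+1}R(\cos\theta)\,d\theta=2\int_0^1\psi\,s^{2\alpha}c^{2\beta+1}R(2c^2-1)\,dc .$$
This is integration against a finite signed measure whose density is positive for small $\theta>0$. By Fubini's theorem, $\mathcal L$ commutes with the bounded positive mixtures used below.

By Rodrigues' formula, $\frac d{d\theta}[s^{2\alpha+1}c^{2\beta+1}R(\cos\theta)]$ is a positive multiple of $s^{2\alpha}c^{2\beta}P_n^{(\alpha-1/2,\beta-1/2)}(\cos\theta)$. After integration by parts, our goal becomes
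$$\mathcal L[(t^2-\theta^2)_+^\alpha]>0.\tag{8}$$

Note that $\theta^2=4\arctan^2\sqrt p=16\arctan^2\sqrt x$ is a non-affine Pick function on $(0,\infty)$, both of $p$ and of $x$. This holds because $\arctan$ maps the open first quadrant into itself.

### An identity with a square

Write $I^\mu f(X)=\Gamma(\mu)^{-1}\int_0^X(X-y)^{\mu-1}f(y)\,dy$, and let $I^0$ be the identity. For $y,X\in(0,1)$ put
$$E(x,y)=\frac{(y-x)(1-xy)}{(1-x)^2}=\frac{(1-y)^2}4\,\big(p(y)-p(x)\big),\qquad\Lambda(y)=\mathcal L\big[\mathbf 1_{x<y}\,E(x,y)^\beta\big],\tag{9}$$
$$Q(X)=\frac{2\sqrt\pi\,\Gamma(\beta+1)}{\Gamma(\alpha+\frac32)}\,\frac{X^{2\alpha+1}}{(1+X)^{\alpha+\beta+2}}\,R\Big(\frac{1-X}{1+X}\Big)^2\ \ge0 .$$

**Lemma 6.** If $\alpha>\beta$, then $I^{\alpha-\beta}\Lambda=Q$. If $\alpha\le\beta$, then $\Lambda=I^{\beta-\alpha}Q$.

*Proof.* Let $\alpha>\beta$. Koornwinder's product formula [Ko], with two equal arguments, states that
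$$R\Big(\frac{1-X}{1+X}\Big)^2=\frac K{\Gamma(\alpha-\beta)}\int_{|z|<1,\ \operatorname{Im}z>0}R(2|\zeta|^2-1)\,(1-|z|^2)^{\alpha-\beta-1}(\operatorname{Im}z)^{2\beta+1}dA(z).$$
Here $dA$ is area measure and
$$\zeta=\frac{1+Xz}{1+X},\qquad K=\frac{2\Gamma(\alpha+\frac32)}{\sqrt\pi\,\Gamma(\beta+1)} .$$
Use the coordinates $c=|\zeta|$ and $y=|1-\zeta|^2/(1-|\zeta|^2)$. If $\zeta=ce^{i\chi}$, then $y-x=2c(1-\cos\chi)/s^2$ and $x^{-1}-y=2c(1+\cos\chi)/s^2$. Direct computation gives
$$1-|z|^2=\frac{1+X}{X^2}s^2(X-y),\qquad(\operatorname{Im}\zeta)^2=s^2c^2E(x,y),\qquad\operatorname{Im}\zeta\,dA(\zeta)=\tfrac12cs^2\,dy\,dc .$$
The domain becomes $x<y<X$. Also,
$$(\operatorname{Im}z)^{2\beta+1}dA(z)=\Big(\frac{1+X}X\Big)^{2\beta+3}(\operatorname{Im}\zeta)^{2\beta+1}dA(\zeta).$$
So the right side of the product formula equals
$$\frac{K\,(1+X)^{\alpha+\beta+2}}{2\Gamma(\alpha-\beta)X^{2\alpha+1}}\iint_{x<y<X}(X-y)^{\alpha-\beta-1}E^\beta s^{2\alpha}c^{2\beta+1}R(2c^2-1)\,dc\,dy=\frac{K(1+X)^{\alpha+\beta+2}}{4X^{2\alpha+1}}\,I^{\alpha-\beta}\Lambda(X).$$
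This proves the first assertion.

It follows that $I^{\alpha+1}\Lambda=I^{\beta+1}Q$ for $\alpha>\beta$. For fixed $\beta$, $n$ and $X$, both sides are holomorphic in $\operatorname{Re}\alpha>0$, since
$$R(\xi)={}_2F_1\big(1-n,\,n+\alpha+\beta+1;\,\alpha+\tfrac32;\,\tfrac{1-\xi}2\big).$$
The identity therefore holds for all $\alpha>0$. Injectivity of $I^{\alpha+1}$ gives the second assertion. ∎

### Case I

Put $W(P)=\mathcal L[(P-p)_+^\alpha]$ for $P>0$. This function is continuous, and positive for small $P$. We claim that $W\ge0$.

If $\beta=\alpha$, the claim follows from (9) and $\Lambda=Q$. Otherwise put $\mu=\beta-\alpha\in(0,1)$, and write $P=p(y)$ and $P_0=p(y_0)$. Let $\doteq$ denote equality up to a positive constant factor. By (9) and Lemma 6,
$$I^\mu W(P)\doteq\mathcal L[(P-p)_+^\beta]\doteq(1-y)^{-2\beta}\int_0^y(y-y_0)^{\mu-1}Q(y_0)\,dy_0\doteq\int_0^y(P-P_0)^{\mu-1}k_{y_0}(P)\,Q(y_0)\,dy_0,$$
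where
$$k_{y_0}(P)=(1-y_0)^{2\mu-2}\Big(\frac{1-yy_0}{1-y}\Big)^{1-\mu}(1-y)^{-2\alpha-1-\mu}.$$
The function $k_{y_0}$ is positive and increasing in $P$. Applying $I^{1-\mu}$ in the variable $P$ gives
$$\int_0^PW\doteq\int_0^1Q(y_0)\,\mathbf 1_{P>P_0}\int_0^1(1-w)^{-\mu}w^{\mu-1}k_{y_0}\big(P_0+w(P-P_0)\big)\,dw\,dy_0 .$$
The right side is nondecreasing in $P$. Hence $W\ge0$.

If $t<\pi$, apply Lemma 3(b) to $h(p)=\theta^2$ with $T=\tan^2(t/2)$. This gives
$$\mathcal L[(t^2-\theta^2)_+^\alpha]=h'(T)^\alpha W(T)+\int_0^T\gamma W>0 .$$

If $t\ge\pi$, Lemma 3(a) and Bernstein's theorem give $(t^2-\theta^2)^\alpha=\int_{[0,\infty)}e^{-qp}d\omega(q)$, where $\omega\ge0$ is finite and not concentrated at $0$. For $q>0$,
$$\mathcal L[e^{-qp}]=\frac{q^{\alpha+1}}{\Gamma(\alpha+1)}\int_0^\infty e^{-qP}W(P)\,dP>0 .$$
Letting $q\to0$ gives $\mathcal L[1]\ge0$. So (8) holds for all $t>0$.

### Case II

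Substitute $y=x+w(X-x)$ in $Q=I^{\alpha-\beta}\Lambda$. This gives
$$Q(X)=\mathcal L\big[(X-x)_+^\alpha(1-x)^{-\beta}h_X(x)\big],\tag{10}$$
where
$$h_X(x)=\frac1{\Gamma(\alpha-\beta)}\int_0^1(1-w)^{\alpha-\beta-1}w^\beta\Big[(1-w)(1+x)+w\Big(X+\frac{1-X}{1-x}\Big)\Big]^\beta dw .$$
The bracket is a positive, strictly increasing Pick function of $x$ on $(-1,1)$. Since $0\le\beta<1$, the function $h_X$ is also a positive Pick function there. It is nonconstant if $\beta>0$.

For $0<X<1$ put
$$U(X)=\mathcal L[(X-x)_+^\alpha(1-x)^{-\beta}],\qquad V(X)=\mathcal L[(X-x)_+^\alpha].$$
Both are continuous, and positive for small $X$. We claim that $V\ge0$.

If $\beta=0$, then $h_X$ is constant and the claim follows from (10). If $\beta>0$, then (10) and Lemma 3(c) give
$$h_X(X)\,U(X)=Q(X)+\int_0^X\gamma_X(Y)\,U(Y)\,dY,\qquad\gamma_X>0 .$$
At a first positive zero of $U$, the right side would be positive. Hence $U>0$ on $(0,1)$. Now apply Lemma 3(c) to the Pick function $-(1-x)^\beta$, multiply by $(1-x)^{-\beta}$, and apply $\mathcal L$. We get
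$$V(X)=(1-X)^\beta U(X)+\int_0^X\gamma U>0 .$$
This proves the claim, and $V(1)\ge0$ follows by continuity.

Finally, apply Lemma 3(b) to $h(x)=\theta^2$ with $T=\tan^2(t/4)\le1$:
$$\mathcal L[(t^2-\theta^2)_+^\alpha]=h'(T)^\alpha V(T)+\int_0^T\gamma V>0 .$$
This proves (8), and with it Theorem C. ∎

### Proof of Corollary D

Scale $M$ to have diameter $\pi$, and put $\alpha=(d-1)/2$. Take $\beta=\alpha$ for the sphere, and $\beta=0,\frac12,\frac32,\frac72$ for the real, complex, quaternionic and Cayley projective spaces respectively.

The operator with kernel $g(\rho)$ acts on the $n$-th eigenspace of $\Delta$ as a positive multiple of $b_n^{\alpha,\beta}(g)$ [Gan]. All these numbers are positive by Theorem C. By Mercer's theorem,
$$\sum_{i,j}a_ia_j\,g(\rho(x_i,x_j))=\sum_k\lambda_k\Big(\sum_ia_iY_k(x_i)\Big)^2,$$
where $(Y_k)$ is a real orthonormal eigenbasis and every $\lambda_k>0$. The span of the $Y_k$ is dense in $C(M)$. So for distinct points $x_i$, the sum vanishes only if all $a_i=0$. ∎

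## 6. The hypotheses of Theorem A

Let $g$ be smooth on $[0,t]$ and zero beyond $t$, with $g(t)=g'(t)=0$. If $g$ is positive definite on hyperbolic space $\mathbb H^3$, then its spherical transform is nonnegative. For $\nu>0$, this transform is a positive multiple of
$$\int_0^tg(r)\sinh r\,\sin\nu r\,dr=\nu^{-3}\big(g''(t)\sinh t\,\cos\nu t-2g'(0)\big)+O(\nu^{-4}).$$

**The scale must be small in general.** For $g=(t-r)_+^2$, the leading coefficient is $2\sinh t\cos\nu t+4t$. It changes sign as soon as $\sinh t>2t$.

**The lower bound in (1) cannot be weakened to $m\ge0$.** For Euclid's hat $H_t$ with $\alpha=1$, the leading coefficient is $2t(\sinh t\cos\nu t+t)$. It changes sign for every $t>0$. So this positive definite function on $\mathbb R^3$ is positive definite on $\mathbb H^3$ at no scale.

**The threshold $t_0$ must depend on $\varphi$, even on $\mathbb S^2$.** Take a smooth counterexample from [Ge] or [HZ] supported in $[0,t]$, and add $\varepsilon(t-r)_+^{3/2}$. After rescaling, the sum satisfies (1). For small $\varepsilon$ it still has a negative Legendre coefficient.

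The proof of Theorem A gives no numerical value for $t_0$. In particular, we do not determine the largest admissible support of the smoother Wendland functions on even-dimensional spheres.

## References

[As] R. Askey, *Radial characteristic functions*, MRC Technical Report 1262, Madison, 1973.

[BCX] R. K. Beatson, W. zu Castell, Y. Xu, *A Pólya criterion for (strict) positive definiteness on the sphere*, IMA J. Numer. Anal. 34 (2014); arXiv:1110.2437.

[BFFP] M. Bevilacqua, T. Faouzi, R. Furrer, E. Porcu, *Estimation and prediction using generalized Wendland covariance functions under fixed domain asymptotics*, Ann. Statist. 47 (2019), 828–856.

[Do] W. F. Donoghue, *Monotone Matrix Functions and Analytic Continuation*, Springer, 1974.

[FG] H. Feng, Y. Ge, *Isotropic positive definite functions on spheres*, arXiv:2604.11187.

[FI] J. L. Fields, M. E. H. Ismail, *On the positivity of some ${}_1F_2$'s*, SIAM J. Math. Anal. 6 (1975), 551–559.

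[FLH] A. Feragen, F. Lauze, S. Hauberg, *Geodesic exponential kernels: when curvature and linearity conflict*, CVPR 2015.

[Gan] R. Gangolli, *Positive definite kernels on homogeneous spaces and certain stochastic processes related to Lévy's Brownian motion of several parameters*, Ann. Inst. H. Poincaré B 3 (1967).

[Gas] G. Gasper, *Positive integrals of Bessel functions*, SIAM J. Math. Anal. 6 (1975), 868–881.

[Ge] Y. Ge, *Isotropic positive definite functions on spheres: even-dimensional Gneiting's problem*, arXiv:2608.22173.

[GGL] H. Gimperlein, M. Goffeng, N. Louca, *Semiclassical analysis of a nonlocal boundary value problem related to magnitude*, J. Anal. Math. (2024).

[Gn1] T. Gneiting, *Radial positive definite functions generated by Euclid's hat*, J. Multivariate Anal. 69 (1999), 88–119.

[Gn2] T. Gneiting, *Strictly and non-strictly positive definite functions on spheres*, Bernoulli 19 (2013), 1327–1349.

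[Hö] L. Hörmander, *The Analysis of Linear Partial Differential Operators III*, Springer, 1985.

[HZ] W. Huang, H. Zhang, *Exact-support counterexamples to Euclidean-to-spherical transfer of positive definiteness in even dimensions*, arXiv:2608.25639.

[Ko] T. Koornwinder, *Jacobi polynomials, II. An analytic proof of the product formula*, SIAM J. Math. Anal. 5 (1974), 125–137.

[Lu] T. Lu, *Strictly positive definite functions on spheres*, J. Approx. Theory 306 (2025), 106120.

[NM] Z. Nie, C. Ma, *Isotropic positive definite functions on spheres generated from those in Euclidean spaces*, Proc. Amer. Math. Soc. 147 (2019).

[So] C. D. Sogge, *Hangzhou Lectures on Eigenfunctions of the Laplacian*, Princeton, 2014.

[Sz] G. Szegő, *Orthogonal Polynomials*, 4th ed., AMS, 1975.

[Tr] H. Triebel, *Theory of Function Spaces II*, Birkhäuser, 1992.

[Wa] G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed., Cambridge, 1944.

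[Wi] R. E. Williamson, *Multiply monotone functions and their Laplace transforms*, Duke Math. J. 23 (1956), 189–207.

[Xu] Y. Xu, *Positive definite functions on the unit sphere and integrals of Jacobi polynomials*, Proc. Amer. Math. Soc. 146 (2018), 2039–2048.
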